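\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\vb}{\bm{b}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vR}{\bm{R}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\reg}{\overline{\mathrm{Reg}}}
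\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\flow}{flow}

\title{Regret Matching Suffices for Low-Degree Swap Deviations\\ in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Anagnostides, Farina and Sandholm [2024] showed that, in a tree-form decision problem of dimension $N$ and depth $d$, regret $\eps$ against degree-$k$ deviations is attainable in $N^{O(kd)^3}/\eps^2$ rounds of $N^{O(kd)^3}/\eps$ time each. For $k$-mediator deviations their exponent is $O(k)$. Later approaches remove the depth and allow general convex sets, but they invoke the ellipsoid method or spend $1/\eps^2$ steps per round. We give a short proof of the theorem from first principles. One deterministic algorithm attains regret $\eps$ against both classes in $64N^{2k+2}/\eps^2$ rounds, with $O(N^{k+2}/\eps)$ operations per round. It is counterfactual regret matching$^+$ with scores that are polynomials in the recommended strategy. It uses only matrix--vector arithmetic and passes over the tree, and its analysis is that of the perceptron. Two observations make this possible. The learner may use deviations that lie outside the class it competes with, and the only constraint on that class it needs to exploit is nonnegativity.
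\end{abstract}

\section{Introduction}

A \emph{correlated equilibrium} \citep{Aumann74} is a distribution over strategy recommendations that no player can profitably transform. Players reach one by minimizing \emph{swap regret}, which compares their play with every such transformation. In extensive-form games this can be done in polynomially many rounds at constant precision \citep{Dagan24,Peng24}, but not at inverse polynomial precision \citep{Anagnostides26b}. One therefore restricts the transformations to a set $\Phi$ and minimizes \emph{$\Phi$-regret}.

\citet{Farina23} solved this problem for linear transformations, and \citet{Zhang24} went on to polynomials of low degree. The latter proof first describes a set of deviations over which one can optimize. For this it combines a characterization of linear maps by mediators, regret minimization on directed acyclic graphs, and a theorem relating Boolean degree to decision-tree depth \citep{Midrijanis04}. Subsequent work avoids such a description, at the price of a harder subproblem in each round. \citet{Zhang25a} use semi-separation and the ellipsoid method. The simplest route that we know, due to \citet{Farina26}, solves an expected variational inequality.

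We show that on trees neither the description nor the subproblem is needed. A small change to the standard algorithm for \emph{external} regret already proves the theorem of \citet{Zhang24}, with better bounds. The proof consists of three elementary lemmas and two displayed inequalities. All of them are proved here, and no outside result is used.

\section{Preliminaries}

We first fix the model, which is that of \citet{Zhang24}.

\subsection{Tree-form decision problems}

A \emph{tree-form decision problem} is a finite tree with root $\varnothing$ and a set $\cZ$ of $N\ge2$ terminal nodes. An internal node is either a \emph{decision point}, where the player picks a child, or an \emph{observation point}, where the environment does. A \emph{pure strategy} picks a child at every decision point. We record it as a $0/1$ vector $\vx$, with $\vx[s]=1$ exactly when it makes all of the player's choices on the path to node $s$. The set of these vectors is $\X$. The \emph{depth} $d$ is the largest number of decision points on a path from the root.

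Contracting nodes that have one child, and splitting larger decisions into binary ones, does not change the terminal coordinates of strategies. So we assume that every internal node has at least two children, and that each decision point $j$ has exactly two, its \emph{actions} $j0$ and $j1$. The two kinds of nodes need not alternate. There are then fewer than $N$ internal nodes. In particular, the set $\cJ$ of decision points and the set $\cA$ of actions satisfy $|\cJ|<N$ and $|\cA|<2N$.

A \emph{flow} is a nonnegative vector $\vw$, indexed by nodes, such that $\vw[j]=\vw[j0]+\vw[j1]$ at each decision point $j$, and $\vw[c]=\vw[s]$ for each child $c$ of an observation point $s$. Its \emph{mass} is $\vw[\varnothing]$. Every coordinate of a flow is a fixed linear function of the terminal coordinates. Hence keeping the internal coordinates does not affect the degree of any polynomial below.

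A \emph{behavioral strategy} $\vb$ assigns probabilities $\vb[j0]+\vb[j1]=1$ at each decision point. Let $\flow(\vb)[s]$ be the product of the probabilities of the actions on the path to $s$. This is the mean of the pure strategy whose actions are drawn independently from $\vb$. Every flow $\vy$ of mass one has this form: take $\vb[ja]=\vy[ja]/\vy[j]$ wherever $\vy[j]>0$. Thus $\co\X$ is exactly the set of flows of mass one.

\subsection{Regret minimization}

For $\vu\in\R^{\cZ}$ write $\ip{\vu,\vy}=\sum_{z\in\cZ}\vu[z]\vy[z]$, and let $\cU=\{\vu:|\ip{\vu,\vx}|\le1\text{ for all }\vx\in\X\}$. In round $t$ the learner outputs a distribution $\pi^{(t)}$ on $\X$. It then observes a utility $\vu^{(t)}\in\cU$, which may depend on $\pi^{(1)},\dots,\pi^{(t)}$. For a set $\Phi$ of maps $\X\to\co\X$, its average \emph{$\Phi$-regret} is
\[
  \reg^T_\Phi=\sup_{\phi\in\Phi}\frac1T\sum_{t=1}^T\E_{\vx\sim\pi^{(t)}}\ip{\vu^{(t)},\phi(\vx)-\vx}.
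\]
As in \citet{Zhang24}, running time counts arithmetic operations and comparisons. Throughout, $k\ge1$ and $0<\eps\le1$.

Let $\Phi^k$ be the set of all maps $\phi:\X\to\co\X$ whose coordinates agree on $\X$ with polynomials of degree at most $k$. It contains both of the classes studied by \citet{Zhang24}.
\begin{itemize}
\item The \emph{degree-$k$ deviations} $\Phi^k_{\mathrm{poly}}$ are the members of $\Phi^k$ with values in $\X$.
\item The \emph{$k$-mediator deviations} $\Phi^k_{\mathrm{med}}$ describe a player who may query $k$ mediators, all holding $\vx$, while playing. By definition they are maps $\X\to\co\X$ of the form
\[
  \phi(\vx)[z]=\sum_{z_1,\dots,z_k\in\cZ}\vq[z,z_1,\dots,z_k]\,\vx[z_1]\cdots\vx[z_k],
\]
where $\vq$ encodes the player's querying strategy. We need no other information about $\vq$.
\end{itemize}

\section{Overview of our results}

We state the guarantee for hypercubes first, and then for arbitrary trees.

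\subsection{Bayesian games}

A player with $n$ types and two actions has strategy set $\{0,1\}^n$. Here \citet{Zhang24} obtain the exponent $O(k)$ against decision trees of depth $k$, and $O(k^3)$ against Boolean polynomials of degree $k$. Both kinds of deviation are polynomials of degree at most $k$, so the following covers them together.

\begin{theorem}\label{thm:cube}
On $\{0,1\}^n$, regret $\eps$ against all maps $\{0,1\}^n\to[0,1]^n$ of degree at most $k$ is attainable in $(2n)^{O(k)}/\eps^2$ rounds, with $(2n)^{O(k)}/\eps$ operations per round.
\end{theorem}

This is the case of Theorem~\ref{thm:main} below in which the root is an observation point above $n$ decision points, so that $N=2n$.

\subsection{Extensive-form games}

\begin{theorem}\label{thm:main}
For every tree-form decision problem and every integer $L\ge1$, Algorithm~\ref{alg:main} is deterministic, uses $O(LN^{k+1})$ operations per round, and guarantees for all $T$ that
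\[
  \reg^T_{\Phi^k}\le\frac{4N^{k+1}}{\sqrt T}+\frac{2N}{L}.
\]
With $L=\lceil4N/\eps\rceil$, the regret is at most $\eps$ for all $T\ge64N^{2k+2}/\eps^2$, and a round costs $O(N^{k+2}/\eps)$.
\end{theorem}

Since $\Phi^k_{\mathrm{poly}}\cup\Phi^k_{\mathrm{med}}\subseteq\Phi^k$ and $k\le(kd)^3$, we recover the main theorem of \citet{Zhang24} in full.

\begin{corollary}[\citealp{Zhang24}, Theorem~3.4]
Average $\Phi^k_{\mathrm{poly}}$-regret $\eps$ is attainable in $N^{O(kd)^3}/\eps^2$ rounds of $N^{O(kd)^3}/\eps$ time each. Average $\Phi^k_{\mathrm{med}}$-regret $\eps$ is attainable in $N^{O(k)}/\eps^2$ rounds of $N^{O(k)}/\eps$ time each.
\end{corollary}

\section{Technical contributions}

As in \citet{Gordon08} and \citet{Zhang24}, a round has two parts. The learner holds a deviation $\psi$ and plays a distribution that $\psi$ does not improve. It then updates $\psi$. Our $\psi$ need not be a polynomial, so we begin with a way to carry out the first part for an arbitrary map.

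\subsection{Expected fixed points from a reservoir}

\citet{Zhang24} observed that it suffices to fix $\psi$ \emph{in expectation}, and that this can be done by a telescoping sum. We produce the telescoping sum directly from pure strategies. We keep a reservoir of flow, and repeatedly withdraw a pure strategy and deposit its image.

\begin{lemma}\label{lem:efp}
Let $\psi:\X\to\co\X$ be any map. With $L$ evaluations of $\psi$ and $O(NL)$ further operations, one can find $\vx_1,\dots,\vx_L\in\X$ whose uniform distribution $\pi$ satisfies
\[
  \E_{\vx\sim\pi}\ip{\vu,\psi(\vx)-\vx}\le\frac{2N}{L}\qquad\text{for all }\vu\in\cU.
\]
\end{lemma}

\begin{proof}
We first show that every flow $\vw$ of mass $N$ dominates a pure strategy. Let $n(s)\ge1$ count the terminal nodes in the subtree of $s$. Let $\vx$ pick, at each decision point $j$, an action maximizing $\vw[ja]-n(ja)$. We claim that $\vw[s]\ge n(s)$ whenever $\vx[s]=1$. This holds at the root. It passes to the children of an observation point, which have the same flow and fewer terminal nodes. At a decision point $j$ the two differences add up to $\vw[j]-n(j)\ge0$, so the larger one is nonnegative. Hence $\vx\le\vw$ coordinatewise.

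Now let $\vw_1$ be $N$ times any pure strategy. For $\ell=1,\dots,L$, pick $\vx_\ell\le\vw_\ell$ as above and set
\[
  \vw_{\ell+1}=\vw_\ell-\vx_\ell+\psi(\vx_\ell),
\]
which is again a flow of mass $N$. Since $\vw_1/N$ and $\vw_{L+1}/N$ lie in $\co\X$, we get
\[
  \sum_{\ell=1}^L\ip{\vu,\psi(\vx_\ell)-\vx_\ell}=\ip{\vu,\vw_{L+1}-\vw_1}\le2N.\qedhere
\]
\end{proof}

\subsection{Regret matching against the set of deviations}

We need two facts about trees, whose short proofs are in Appendix~\ref{app:proofs}. The first is the decomposition behind counterfactual regret minimization \citep{Zinkevich07}. Given $\vu\in\cU$ and a behavioral strategy $\vb$, define values from the leaves upward. Put $v(z)=\vu[z]$ at a terminal node, let $v(s)$ be the sum of the children's values at an observation point, and put $v(j)=\sum_a\vb[ja]v(ja)$ at a decision point. The \emph{counterfactual regrets} of $\vb$ form the vector $\vr\in\R^{\cA}$ with $\vr[ja]=v(ja)-v(j)$. By definition,
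\begin{equation}\label{eq:centered}
  \vb[j0]\,\vr[j0]+\vb[j1]\,\vr[j1]=0\qquad\text{for every }j\in\cJ.
\end{equation}

\begin{lemma}\label{lem:cfr}
For every $\vy\in\co\X$ we have $\sum_{ja\in\cA}\vy[ja]\,\vr[ja]=\ip{\vu,\vy-\flow(\vb)}$. Moreover, $|\vr[ja]|\le2$ for every action $ja$.
\end{lemma}

The second fact says that bounded polynomials have bounded coefficients in a Fourier-type basis. For $\vx\in\X$, $j\in\cJ$ and $S\subseteq\cJ$, put
\[
  \chi_j(\vx)=\vx[j0]-\vx[j1],\qquad \chi_S=\prod_{j\in S}\chi_j,\qquad \vm(\vx)=\big(\chi_S(\vx)\big)_{|S|\le k}\in\{-1,0,1\}^D.
\]
The number of features is $D\le(|\cJ|+1)^k\le N^k$.

\begin{lemma}\label{lem:fourier}
If $f:\X\to[-1,1]$ has degree at most $k$, then $f(\vx)=\ip{\bm c,\vm(\vx)}$ on $\X$ for some $\bm c\in[-1,1]^D$.
\end{lemma}

\paragraph{The algorithm}
The learner stores one unconstrained matrix $\mW\in\R^{\cA\times D}$. It gives each action a score, depending on the recommended strategy $\vx$, through $\vR(\vx)=\mW\vm(\vx)$. Write $\vR^+$ for the coordinatewise positive part. Regret matching turns the scores into a deviation:
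\begin{equation}\label{eq:rm}
  \vb_{\vx}[ja]=\frac{\vR^+(\vx)[ja]}{\vR^+(\vx)[j0]+\vR^+(\vx)[j1]},\qquad\psi(\vx)=\flow(\vb_{\vx}),
\end{equation}
where $0/0$ is read as $1/2$. Whatever $\mW$ is, $\psi$ maps $\X$ into $\co\X$, so there is no constraint to maintain.

\begin{algorithm}[ht]
\caption{Counterfactual regret matching$^+$ with polynomial scores}\label{alg:main}
\DontPrintSemicolon
$\mW\gets0$\;
\For{$t=1,2,\dots$}{
  output the distribution $\pi$ that Lemma~\ref{lem:efp} gives for the map $\psi$ of \eqref{eq:rm}, and observe $\vu$\;
  for each $\vx$ in the support of $\pi$, compute the counterfactual regrets $\vr(\vx)$ of $\vb_{\vx}$ under $\vu$\;
  $\mW\gets\mW+\frac1D\E_{\vx\sim\pi}\big[\vg(\vx)\,\vm(\vx)^\top\big]$, where $\vg(\vx)=\vr(\vx)+\vR^+(\vx)-\vR(\vx)$\;
}
\end{algorithm}

If the only feature were the constant $1$, the update would be $\vR\gets\vR^++\vr$, which is regret matching$^+$ \citep{Tammelin14}. With more features we cannot truncate $\vR$, because $\vR^+$ is not a polynomial. The term $\vR^+-\vR$ instead pushes negative scores upward at the points just played. This is enough to keep $\mW$ small. It also costs nothing against a true deviation, whose coordinates are nonnegative.

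\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\phi\in\Phi^k$. For each action $ja$, the function $\vx\mapsto\phi(\vx)[ja]$ has degree at most $k$ and values in $[0,1]$. By Lemma~\ref{lem:fourier} there is a matrix $\mK\in[-1,1]^{\cA\times D}$ with $(\mK\vm(\vx))[ja]=\phi(\vx)[ja]$ for all $\vx$ and $ja$. Norms below are Euclidean (Frobenius for matrices), so $\|\mK\|^2\le2ND$.

Consider one round, in which $\mW$ becomes $\mW'$. Expectations are over $\vx\sim\pi$, and we drop the argument $\vx$ from $\vm,\vR,\vr,\vg$.

\emph{The correlation with $\mK$ grows with the regret.} Both $\mK\vm$ and $\vg-\vr=\vR^+-\vR$ are nonnegative. Using this, then Lemma~\ref{lem:cfr}, and then Lemma~\ref{lem:efp}, we have
\begin{equation}\label{eq:progress}
\begin{aligned}
  D\,\ip{\mK,\mW'-\mW}=\E\ip{\mK\vm,\vg}
  &\ge\E\ip{\mK\vm,\vr}\\
  &=\E\ip{\vu,\phi(\vx)-\psi(\vx)}\ \ge\ \E\ip{\vu,\phi(\vx)-\vx}-\frac{2N}{L}.
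\end{aligned}
\end{equation}

\emph{The norm grows slowly.} At each decision point, $\vR^+$ is a multiple of $\vb_{\vx}$. So $\ip{\vR^+,\vr}=0$ by \eqref{eq:centered}. Also $\|\E\,\vg\vm^\top\|^2\le D\E\|\vg\|^2$, by convexity and $\|\vm\|^2\le D$. Since $\vR+\vg=\vR^++\vr$, it follows that
\begin{equation}\label{eq:norm}
\begin{aligned}
  D\big(\|\mW'\|^2-\|\mW\|^2\big)
  &\le\E\big[2\ip{\vR,\vg}+\|\vg\|^2\big]
   =\E\big[\|\vR^++\vr\|^2-\|\vR\|^2\big]\\
  &=\E\big[\|\vR^+\|^2-\|\vR\|^2+\|\vr\|^2\big]\ \le\ \E\|\vr\|^2\ \le\ 8N.
\end{aligned}
\end{equation}
The last step uses $|\vr[ja]|\le2$ and $|\cA|<2N$.

Both inequalities hold for every $\vu\in\cU$, however it depends on $\pi$. Sum them over $T$ rounds, and let $\mW$ now denote the final matrix. Then \eqref{eq:norm} gives $\|\mW\|^2\le8NT/D$. By \eqref{eq:progress} and Cauchy--Schwarz,
\[
  \sum_{t=1}^T\E_{\vx\sim\pi^{(t)}}\ip{\vu^{(t)},\phi(\vx)-\vx}-\frac{2NT}{L}
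  \le D\,\ip{\mK,\mW}\le D\sqrt{2ND}\,\sqrt{8NT/D}=4ND\sqrt T.
\]
Dividing by $T$ and using $D\le N^k$ proves the regret bound. For the stated $L$ and $T$, each of its two terms is at most $\eps/2$.

Finally, a round handles $L$ pure strategies. For each of them, computing $\vm$ takes $O(N+D)$ operations, since $\chi_S$ is one multiplication away from a smaller product. Computing $\vR$ and $\vg\vm^\top$ takes $O(ND)$, and the passes over the tree take $O(N)$. The total is $O(LND)=O(LN^{k+1})$.
\end{proof}

\section{Further related research}

The theorem reproved here, the notion of an expected fixed point, and its computation by telescoping are all due to \citet{Zhang24}. Their iteration with a Carath\'eodory decomposition at each step could replace Lemma~\ref{lem:efp}. The reservoir avoids those decompositions. Greedy rounding that carries its error forward is an old idea, known as chairman assignment \citep{Tijdeman80} or error diffusion \citep{Adler03}.

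Bounds without the depth are not new. \citet{Zhang25a} obtained them for deviations of polynomial dimension on convex sets, by extending the semi-separation method of \citet{Daskalakis25}. \citet{Anagnostides26a} gave a short regret analysis through response-based approachability. For nonlinear deviations, they leave open when its minimax step can be implemented efficiently.

The closest work in terms of simplicity is that of \citet{Farina26}, who best respond to multicalibrated forecasts of the utilities. Their reduction is brief and applies far beyond trees, but every round calls a solver for expected variational inequalities \citep{Zhang25b}. Of the two solvers they describe, the one based on regret minimization takes time proportional to $1/\eps^2$, which exceeds the per-round budget of the theorem. The faster one is a generalization of the ellipsoid-against-hope algorithm. In our proof, Lemma~\ref{lem:efp} takes the place of that solver, and no forecasts are needed. The price is that we rely on the tree structure.

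Our update builds on regret matching \citep{Hart00}, its truncated variant \citep{Tammelin14}, and counterfactual regret minimization \citep{Zinkevich07}. The identity $\ip{\vR^+,\vr}=0$ is the condition of \citet{Blackwell56}, and playing \eqref{eq:progress} against \eqref{eq:norm} is the perceptron argument of \citet{Novikoff62}. \citet{Morrill21} compete with behavioral deviations by weighting counterfactual regrets with the deviation's reach probabilities. \citet{Waugh15} estimate counterfactual regrets from features of decision points and actions, and pay for the estimation error. Our features describe the recommended strategy, and no such error arises. The term $\vR^+-\vR$ is in the spirit of \citet{Cutkosky18}, who replace a constraint by a penalty on the distance to the feasible set. Lemma~\ref{lem:fourier} adapts the Fourier--Walsh expansion \citep{ODonnell14} to trees. We have not found the resulting algorithm in the literature.

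\section{Conclusions and future research}

Low-degree swap regret in extensive-form games can be minimized by the same local rule that minimizes external regret. The degree enters the proof only through Lemma~\ref{lem:fourier}, so the same analysis applies to any bounded features in which the deviations have small coefficients.

We have not tried to optimize the exponent $2k+2$. It would also be interesting to know whether the predictive variants of regret matching$^+$ remain effective with polynomial scores, and whether they give faster convergence in self-play.

\begin{thebibliography}{99}\small

\bibitem[Adler et~al.(2003)]{Adler03}
R.~L. Adler, B.~P. Kitchens, M.~Martens, C.~P. Tresser, and C.~W. Wu. The mathematics of halftoning. \emph{IBM Journal of Research and Development}, 47(1), 2003.

\bibitem[Anagnostides et~al.(2026a)]{Anagnostides26a}
I.~Anagnostides, G.~Farina, M.~Fishelson, H.~Luo, and J.~Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264, 2026.

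\bibitem[Anagnostides et~al.(2026b)]{Anagnostides26b}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang. On the complexity of correlated equilibria beyond normal-form games. arXiv:2605.17665, 2026.

\bibitem[Aumann(1974)]{Aumann74}
R.~J. Aumann. Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics}, 1, 1974.

\bibitem[Blackwell(1956)]{Blackwell56}
D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6, 1956.

\bibitem[Cutkosky and Orabona(2018)]{Cutkosky18}
A.~Cutkosky and F.~Orabona. Black-box reductions for parameter-free online learning in Banach spaces. In \emph{COLT}, 2018.

\bibitem[Dagan et~al.(2024)]{Dagan24}
Y.~Dagan, C.~Daskalakis, M.~Fishelson, and N.~Golowich. From external to swap regret 2.0: An efficient reduction for large action spaces. In \emph{STOC}, 2024.

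\bibitem[Daskalakis et~al.(2025)]{Daskalakis25}
C.~Daskalakis, G.~Farina, M.~Fishelson, C.~Pipis, and J.~Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. In \emph{STOC}, 2025.

\bibitem[Farina and Perdomo(2026)]{Farina26}
G.~Farina and J.~C. Perdomo. An efficient black-box reduction from online learning to multicalibration, and a new route to $\Phi$-regret minimization. arXiv:2604.19592, 2026.

\bibitem[Farina and Pipis(2023)]{Farina23}
G.~Farina and C.~Pipis. Polynomial-time linear-swap regret minimization in imperfect-information sequential games. In \emph{NeurIPS}, 2023.

\bibitem[Gordon et~al.(2008)]{Gordon08}
G.~J. Gordon, A.~Greenwald, and C.~Marks. No-regret learning in convex games. In \emph{ICML}, 2008.

\bibitem[Hart and Mas-Colell(2000)]{Hart00}
S.~Hart and A.~Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 68, 2000.

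\bibitem[Midrijanis(2004)]{Midrijanis04}
G.~Midrijanis. Exact quantum query complexity for total Boolean functions. arXiv:quant-ph/0403168, 2004.

\bibitem[Morrill et~al.(2021)]{Morrill21}
D.~Morrill, R.~D'Orazio, M.~Lanctot, J.~R. Wright, M.~Bowling, and A.~Greenwald. Efficient deviation types and learning for hindsight rationality in extensive-form games. In \emph{ICML}, 2021. Corrections in arXiv:2205.12031.

\bibitem[Novikoff(1962)]{Novikoff62}
A.~B.~J. Novikoff. On convergence proofs on perceptrons. In \emph{Symposium on the Mathematical Theory of Automata}, 1962.

\bibitem[O'Donnell(2014)]{ODonnell14}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Peng and Rubinstein(2024)]{Peng24}
B.~Peng and A.~Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. In \emph{STOC}, 2024.

\bibitem[Tammelin(2014)]{Tammelin14}
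O.~Tammelin. Solving large imperfect information games using CFR$^+$. arXiv:1407.5042, 2014.

\bibitem[Tijdeman(1980)]{Tijdeman80}
R.~Tijdeman. The chairman assignment problem. \emph{Discrete Mathematics}, 32, 1980.

\bibitem[Waugh et~al.(2015)]{Waugh15}
K.~Waugh, D.~Morrill, J.~A. Bagnell, and M.~Bowling. Solving games with functional regret estimation. In \emph{AAAI}, 2015.

\bibitem[Zhang et~al.(2024)]{Zhang24}
B.~H. Zhang, I.~Anagnostides, G.~Farina, and T.~Sandholm. Efficient $\Phi$-regret minimization with low-degree swap deviations in extensive-form games. In \emph{NeurIPS}, 2024. arXiv:2402.09670.

\bibitem[Zhang et~al.(2025a)]{Zhang25a}
B.~H. Zhang, I.~Anagnostides, E.~Tewolde, R.~E. Berker, G.~Farina, V.~Conitzer, and T.~Sandholm. Learning and computation of $\Phi$-equilibria at the frontier of tractability. arXiv:2502.18582, 2025.

\bibitem[Zhang et~al.(2025b)]{Zhang25b}
B.~H. Zhang, I.~Anagnostides, E.~Tewolde, R.~E. Berker, G.~Farina, V.~Conitzer, and T.~Sandholm. Expected variational inequalities. arXiv:2502.18605, 2025.

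\bibitem[Zinkevich et~al.(2007)]{Zinkevich07}
M.~Zinkevich, M.~Johanson, M.~Bowling, and C.~Piccione. Regret minimization in games with incomplete information. In \emph{NIPS}, 2007.

\end{thebibliography}

\appendix

\section{Omitted proofs}\label{app:proofs}

It remains to prove the two facts about trees.

\subsection{Proof of Lemma~\ref{lem:cfr}}

For an internal node $s$, consider the quantity $\big(\sum_{c}\vy[c]v(c)\big)-\vy[s]v(s)$, where $c$ ranges over the children of $s$. It is zero at an observation point, and it equals $\sum_a\vy[ja]\vr[ja]$ at a decision point $j$. Its sum over all internal nodes telescopes, giving
\[
  \sum_{ja\in\cA}\vy[ja]\,\vr[ja]=\ip{\vu,\vy}-v(\varnothing).
\]
For $\vy=\flow(\vb)$ we have $\vy[ja]=\vy[j]\vb[ja]$, so the left side vanishes by \eqref{eq:centered}. Hence $v(\varnothing)=\ip{\vu,\flow(\vb)}$, which proves the identity.

For the bound, fix $j$. For $a\in\{0,1\}$, let $\vy_a$ be the flow of the strategy that plays every action on the path to $ja$ and follows $\vb$ elsewhere. Apply the identity to $\vy_0$ and $\vy_1$. Decision points where $\vb$ is followed contribute zero by \eqref{eq:centered}, and those strictly above $j$ contribute the same amount to both. Subtracting gives
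\[
  v(j0)-v(j1)=\vr[j0]-\vr[j1]=\ip{\vu,\vy_0-\vy_1}\in[-2,2].
\]
As $v(j)$ lies between $v(j0)$ and $v(j1)$, we conclude that $|\vr[ja]|\le2$.\qed

\subsection{Proof of Lemma~\ref{lem:fourier}}

Call $S\subseteq\cJ$ an \emph{antichain} if no element of $S$ is a strict ancestor of another. We show that the $\chi_S$ indexed by antichains of size at most $k$ span the polynomials of degree at most $k$ on $\X$, and that they are orthogonal.

\emph{Spanning.} We have $\vx[\varnothing]=1$ and $\vx[ja]=(\vx[j]+(-1)^a\chi_j)/2$, and the children of an observation point copy their parent. So every coordinate of $\vx$ is an affine function of the $\chi_j$. Hence $f$ is a linear combination of products of at most $k$ of them, possibly with repeats. On $\X$ we have $\chi_j^2=\vx[j]$. If $i$ is a strict ancestor of $j$, we also have $\chi_i\chi_j=(-1)^a\chi_j$, where $ia$ is the action leading toward $j$, because $\chi_j(\vx)\ne0$ forces $\vx[ia]=1$. In either case two factors can be replaced by an affine function of the $\chi$'s, which lowers the number of factors. Repeating this gives $f=\sum_Sc_S\chi_S$, summed over antichains with $|S|\le k$. We may take $c_S=0$ whenever $\chi_S$ vanishes on $\X$.

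\emph{Orthogonality.} Draw $\vx$ by tossing an independent fair coin at each decision point. Let $S\ne S'$ be antichains, and let $j$ be a deepest element of their symmetric difference. No element of $S\cup S'$ lies strictly below $j$. For the symmetric difference this holds by the choice of $j$, and the elements of $S\cap S'$ share an antichain with $j$. Reversing the coin at $j$ therefore negates $\chi_j$ and leaves every other factor of $\chi_S\chi_{S'}$ unchanged. Thus $\E[\chi_S\chi_{S'}]=0$.

Consequently, as $|f|\le1$ and $\chi_S$ takes values in $\{-1,0,1\}$,
\[
  |c_S|\,\E[\chi_S^2]=\big|\E[f\chi_S]\big|\le\E|\chi_S|=\E[\chi_S^2].
\]
Every $\vx\in\X$ has positive probability, so $\E[\chi_S^2]>0$ unless $\chi_S$ vanishes on $\X$. Hence $|c_S|\le1$ for every antichain. Giving the remaining features coefficient zero completes the proof.\qed

\end{document}
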